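# On Extrinsic Information of Linear Codes Operating Over Gaussian and Symmetric Channels

Claude

*Autonomous unpublished manuscript*

*Abstract:* We determine all the limiting transfer charts of linear codes over the binary input Gaussian channel, with or without fading, and over the q-ary symmetric channel. The mutual information of a linear code of any length is shown to be a concave function of the channel capacity. It therefore coincides, at all noise levels together, with that of a time sharing of good (capacity achieving) codes. It follows that linear encoders achieve exactly the time division region of the corresponding broadcast channels, so that none of Cover's superposition gain is available to them. We also obtain the highest rate at which a linear code can fit the chart of a given iterative receiver. For comparison, all the limiting charts of unrestricted binary codes are found over the Gaussian channel without fading and over the binary symmetric channel.

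## I Introduction

Peleg, Sanderovich and Shamai [1] showed that the Extrinsic Information Transfer (EXIT) chart of a good code is a step function, see also [2]. Such a code gives an iterative receiver nothing to start from, and they concluded that these receivers need other codes. This leaves the question of which charts other codes can have. We answer it for linear codes over the standard channel families, and for all binary codes over two of them.

Over the erasure channel the chart is monotone and its area is fixed by the rate [3]. Over other channels the area property belongs to the generalized chart (GEXIT) of [4], which for Gaussian noise is a normalized Minimum Mean Square Error (MMSE) [2], [5]. This chart measures the extrinsic information against the channel's own observation of the symbol. Both improve when the noise decreases, so the chart may move in either direction. For nonlinear codes it can fall as the channel improves, and superposition coding [6] exploits exactly this effect.

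Our main result is that, over the Gaussian and the symmetric channels, the chart of a linear code never falls. It is therefore an average of the step functions of [1]. Monotonicity is listed in [4, Lemma 7] as a property of binary linear codes over every complete smooth family of binary input symmetric channels. In that generality it is false, as Appendix B shows, so a proof has to use the particular channel. We know of no earlier proof for the families treated here.

The result settles what linear codes can do in broadcasting. Nakamura, Morelos-Zaragoza, Saad and Kabashima [7] asked whether linearly combined codes can reach Cover's region for the Binary Symmetric Channel (BSC). Their replica calculation for a family of low density parity check ensembles gave only time sharing. We prove that this is the limit of every linear encoder, with any decoders and any number of receivers. A source coding counterpart, the problem of Ancheta and Massey, was recently solved in [8]. The inequalities of [9], [10] compare a linear code on a given channel with the same code on an erasure channel, whereas ours compare two noise levels within one family.

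The proof rests on the fact that a linear code may be analyzed with a single transmitted word, so that the output has a product distribution to which functional inequalities apply. This idea is familiar from the threshold theorem of Tillich and Zémor [11] and from the work of Reeves and Pfister [12]. Here it is used to show that the extrinsic information grows fast enough to keep up with the channel.

Notations: I, H and E denote mutual information, entropy and expectation. Logarithms are natural, bold letters are vectors, and $t_+=\max(t,0)$.

## II Models and definitions

*1. Channel models:*

The *Gaussian family* has input $x=\pm1$ and output

$$y=\gamma x+\sqrt{\gamma}\,z,\qquad \gamma=sh^2, \tag{1}$$

where $z$ is standard Gaussian and $s>0$ is the parameter. The gains $h>0$ are independent from symbol to symbol, have a common law with $Eh^2<\infty$, and are known at the receiver. With this scaling $y$ is half the log likelihood ratio. The case $h=1$ is the Binary Input Additive White Gaussian Noise (BI-AWGN) channel. We write $M(\gamma)$ for the MMSE of a uniform bit observed through (1).

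The *symmetric family* has input and output in the field $\mathbb F_q$, with

$$y=x+z,\qquad P(z=0)=\pi_0,\qquad P(z=b)=\pi_1\ \ (b\ne0). \tag{2}$$

Its parameter is $\Lambda=\log(\pi_0/\pi_1)>0$. For $q=2$ this is the BSC, and we then put $\rho=\pi_0-\pi_1$.

Each family is ordered by degradation. We index its members by their capacity $C\in(0,\bar C)$, where $\bar C$ is the logarithm of the input alphabet size.

*2. The codes:*

A code is a set $X$ of words of length $n$. Its rate is $R=\frac1n\log|X|$, and the transmitted word $\mathbf x$ is uniform on $X$. A linear code is a subspace of $\mathbb F_q^n$. For binary codes we identify $0,1$ with $+1,-1$. The received word is $\mathbf y$, and $\mathbf y_i'$ is $\mathbf y$ without $y_i$.

*3. The transfer chart:*

Define

$$F(C)=\frac1n I(\mathbf x;\mathbf y),\qquad T(C)=1-F'(C). \tag{3}$$

We call $T$ the chart of the code. It is one minus the GEXIT function of [4], and it has the area property

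$$R=\int_0^{\bar C}[1-T(C)]\,dC. \tag{4}$$

For the Gaussian family, the derivative of $I(\mathbf x;\mathbf y)$ with respect to $\gamma_i$ is half the MMSE of $x_i$ [5]. Hence

$$1-T=\frac1n\sum_{i=1}^n\frac{E[h_i^2\,\mathrm{Var}(x_i\mid\mathbf y,\mathbf h)]}{E[h^2M(sh^2)]}. \tag{5}$$

Over the BI-AWGN channel, $1-T$ is thus the MMSE of the code divided by that of uncoded transmission.

To see $T$ as extrinsic information, consider the BI-AWGN channel or the BSC. Let $J(C,\mu)$ be the mutual information of one input bit of mean $\mu$, and let $m_i=E[x_i\mid\mathbf y_i']$. In the identity $I(\mathbf x;\mathbf y)=I(\mathbf x;\mathbf y_i')+I(x_i;y_i\mid\mathbf y_i')$, only the last term depends on the $i$-th channel. Therefore

$$T(C)=\frac1n\sum_{i=1}^n E\,\kappa_C(|m_i|),\qquad \kappa_C(\mu)=1-\frac{\partial J(C,\mu)}{\partial C}. \tag{6}$$

The kernel $\kappa_C$ is computed in Appendix C. It is a continuous and strictly increasing map of $[0,1]$ onto itself, and it varies with $C$.

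## III Transfer chart of linear codes

***Proposition 1***: *Consider the Gaussian family, with any fading law, or the symmetric family, with any $q$.*

*(a) The chart of every linear code, of any length, is a non-decreasing function with values in $[0,1]$. Equivalently, there is a probability measure $\nu$ on $[0,\bar C]$ such that*

$$F(C)=\int\min(C,r)\,d\nu(r)\quad\text{for all } C. \tag{7}$$

*(b) Every non-decreasing function from $(0,\bar C)$ to $[0,1]$ is the limit, at its continuity points, of the charts of a sequence of linear codes.*

The two forms of (a) are related by taking $T$ as the distribution function of $\nu$. A good code of rate $r$ has $F(C)\to\min(C,r)$, so (7) is the mutual information of a time sharing of good codes.

Proof: We write $T=\frac1n\sum_iT_i$, with one term for the derivative with respect to each channel use, and show that every $T_i$ is non-decreasing.

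*1. The symmetric family.*

Let $D$ be a parity check matrix of full row rank, with columns $\mathbf d_j$, and let $S=D\mathbf z$ be the syndrome. Given $S$, the output is uniform on a coset of the code. Since $H(z)=\log q-C$,

$$I(\mathbf x;\mathbf y)=\log|X|+H(S)+nC-n\log q,\qquad T=-\frac1n\frac{dH(S)}{dC}.$$

Fix $i$. Keep the other noise symbols at parameter $\Lambda$, and give $z_i$ a parameter $\lambda$ of its own. Let $B$ be the indicator of $z_i=0$ and let $\beta=P(B=1)$, so that $\lambda=\log\frac{(q-1)\beta}{1-\beta}$. Let $P_1$ and $P_0$ be the laws of $S$ given $B=1$ and $B=0$. They do not depend on $\beta$, and $S$ has the everywhere positive law $Q=\beta P_1+(1-\beta)P_0$. Put $f(S)=E[B\mid S]$ and

$$N(\lambda,\Lambda)=\frac{\mathrm{Var}\,f}{\beta(1-\beta)}=\beta(1-\beta)\sum\frac{(P_1-P_0)^2}{Q}\in[0,1]. \tag{8}$$

The derivative $-\partial_\beta H(S)=\sum(P_1-P_0)\log Q$ vanishes at $\lambda=0$. Indeed, $Q$ is then constant on each coset of the span of $\mathbf d_i$, and $P_1$, $P_0$ give equal mass to each such coset. Moreover $-\partial_\beta^2H(S)=N/(\beta(1-\beta))$ and $d\lambda=d\beta/(\beta(1-\beta))$. As $dC/d\pi_0=\Lambda$, we obtain

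$$T_i=\frac1\Lambda\int_0^\Lambda N(\lambda,\Lambda)\,d\lambda=\int_0^1N(u\Lambda,\Lambda)\,du. \tag{9}$$

It is therefore enough to prove

$$\partial_\Lambda N\ge N(1-N),\qquad \partial_\lambda N\ge-N(1-N), \tag{10}$$

since these give $\frac{d}{d\Lambda}N(u\Lambda,\Lambda)\ge(1-u)N(1-N)\ge0$.

From $\mathrm{Cov}(f,B)=\mathrm{Var}\,f$ we have

$$E[f\mid B=0]=\beta(1-N),\qquad E[f\mid B=1]=\beta(1-N)+N. \tag{11}$$

Also,

$$1-N=\frac{E(B-f)^2}{\beta(1-\beta)}=\frac{E[(1-f)^2\mid B=1]}{1-\beta}+\frac{E[f^2\mid B=0]}{\beta}. \tag{12}$$

The function $f$ minimizes this expression, so it may be held fixed when (12) is differentiated.

Differentiating with respect to $\lambda$, and then using Jensen's inequality and (11), gives

$$-\partial_\lambda N=\beta(1-N)-\frac{E[f^2\mid B=0]}{\beta}\le\beta(1-N)-\beta(1-N)^2=\beta N(1-N).$$

This proves the second inequality in (10).

For the first, put $w=\pi_0\pi_1/(\pi_0-\pi_1)$. Every function $g$ of one noise symbol satisfies

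$$\frac{d}{d\Lambda}Eg(z)=w\sum_{b\in\mathbb F_q}E[g(z)-g(z+b)],\qquad \mathrm{Var}\,g(z)\le w\sum_{b\in\mathbb F_q}E[g(z+b)-g(z)]^2. \tag{13}$$

The identity follows from $d\pi_1/d\Lambda=-\pi_0\pi_1$. For the inequality, write the variance as $\frac12\sum_{u\ne v}P(u)P(v)[g(u)-g(v)]^2$ and note that, for $u\ne v$,

$$\frac{P(u)P(v)}{P(u)+P(v)}\le\frac{\pi_0\pi_1}{\pi_0+\pi_1}\le w.$$

Apply the identity in (13) to $(B-f)^2$ in each $z_j$ with $j\ne i$. The error $B-f$ is orthogonal to every function of $S$, so

$$\beta(1-\beta)\,\partial_\Lambda N=w\sum_{j\ne i}\sum_bE[f(S+b\mathbf d_j)-f(S)]^2\ge E\,\mathrm{Var}(f\mid z_i). \tag{14}$$

The last step uses the inequality in (13) and the Efron–Stein inequality: the variance of a function of independent variables is at most the sum of its expected variances in the single variables.

Multiplying $\mathbf z$ by a nonzero scalar preserves its law and the value of $B$. Hence $f$ is invariant under such scalars, and $E[f\mid z_i=b]$ is the same for all $b\ne0$. By (11), the variance of $E[f\mid z_i]$ is then $\beta(1-\beta)N^2$. Subtracting it from $\mathrm{Var}\,f$ shows that the right side of (14) is $\beta(1-\beta)N(1-N)$. This completes (10).

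*2. The Gaussian family with fixed gains.*

If $x_i$ is constant on the code then $T_i=1$. Otherwise fix all the gains, and write

$$m=E[x_i\mid\mathbf y_i']=\tanh\ell,\qquad \xi=|\ell|,\qquad \mu=\tanh\xi.$$

The magnitude $\theta=|y_i|$ is independent of $(\mathbf x,\mathbf y_i')$. Given $\theta$, the sign $\sigma$ of $y_i$ is the output of a BSC with $E[\sigma x_i]=a=\tanh\theta$. The posterior mean of $x_i$ is $f=(m+\sigma a)/(1+\sigma am)$. Averaging $1-f^2$ over $\sigma$ and $\mathbf y_i'$ gives $(1-a^2)[1-N(\theta,s)]$, where now

$$N(\theta,s)=E\,\eta(\theta,\xi),\qquad \eta=\frac{(1-a^2)\mu^2}{1-a^2\mu^2}=\frac{\sinh^2\xi}{\sinh^2\xi+\cosh^2\theta}. \tag{15}$$

With $\gamma=sh_i^2$, the density of $\theta$ is proportional to $e^{-\theta^2/2\gamma}\cosh\theta$. The MMSE of $x_i$ is therefore $M(\gamma)[1-G(\gamma,s)]$, where

$$G(\gamma,s)=\int_0^\infty\omega_\gamma(\theta)N(\theta,s)\,d\theta \tag{16}$$

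and $\omega_\gamma$ is the probability density proportional to $e^{-\theta^2/2\gamma}/\cosh\theta$. We claim that $G(sh_i^2,s)$ is non-decreasing in $s$.

We first bound $\partial_sN$ with $\theta$ fixed. The posterior of $\mathbf x$ is proportional to $(1+\sigma ax_i)\exp\sum_{j\ne i}x_jy_j$. Thus $f$, as a function of $(\mathbf y_i',\sigma)$, does not depend on $s$, and $\partial f/\partial y_j$ is the posterior covariance of $x_i$ and $x_j$. By (1), differentiating an expectation in $s$ amounts to applying the operator $\sum_{j\ne i}h_j^2(x_j\partial_{y_j}+\frac12\partial_{y_j}^2)$. Applying it to $(x_i-f)^2$ gives

$$(1-a^2)\,s\,\partial_sN=s\sum_{j\ne i}h_j^2\,E\Big(\frac{\partial f}{\partial y_j}\Big)^2=E|\nabla_{\mathbf z}f|^2. \tag{17}$$

Now we use linearity. Multiplying the observations, coordinate by coordinate, by a codeword $\mathbf x$ multiplies $\ell$ and $f$ by $x_i$. We may therefore evaluate (15) and (17) with the all-ones word transmitted. The law of $\ell$ is then the former law of $x_i\ell$. In other words, given $\xi$, we have $\ell=\pm\xi$ with probabilities $(1\pm\mu)/2$. In particular $Ee^{-2\ell}=1$.

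Keep in (17) only the event $\sigma=1$. It has probability $(1+a)/2$, and on it $f=1-(1-a)g$ with $g=(1-m)/(1+am)$. Hence $s\,\partial_sN\ge\frac{1-a}{2}E|\nabla_{\mathbf z}g|^2$. Next,

$$2E|\nabla_{\mathbf z}g|^2\ \ge\ E\Big[g^2\log\frac{g^2}{Eg^2}\Big]\ \ge\ E[-2\ell g^2]. \tag{18}$$

The first step is Gross's logarithmic Sobolev inequality for the standard Gaussian measure [13]. The second is the non-negativity of the divergence between the densities $g^2/Eg^2$ and $e^{-2\ell}$. Averaging over the sign of $\ell$,

$$E[-\ell g^2\mid\xi]=\frac{\xi(1-\mu^2)}2\left[\frac{1+\mu}{(1-a\mu)^2}-\frac{1-\mu}{(1+a\mu)^2}\right]=\frac{\xi\mu(1-\mu^2)(1+2a+a^2\mu^2)}{(1-a^2\mu^2)^2}.$$

By (15), $\eta(1-\eta)=(1-a^2)\mu^2(1-\mu^2)/(1-a^2\mu^2)^2$. Since $\frac{1+a\mu^2}{1+a}\ge\frac{1+\mu^2}2$, we arrive at

$$s\,\partial_sN\ge E\left[\eta(1-\eta)\frac{\xi}{2\mu}\Big(1+a\,\frac{1+a\mu^2}{1+a}\Big)\right]\ge E\left[\eta(1-\eta)\Big(\frac{\xi}{2\mu}+ak\Big)\right], \tag{19}$$

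where $k=\xi(1+\mu^2)/(4\mu)$. The event $\xi=0$ contributes zero.

To differentiate (16) along $\gamma=sh_i^2$, substitute $\theta=\sqrt\gamma\,u$. The density of $u$ is proportional to $e^{-u^2/2}/\cosh(\sqrt\gamma\,u)$, so

$$s\frac{dG}{ds}=\int_0^\infty\omega_\gamma\Big[s\,\partial_sN+\frac\theta2\,\partial_\theta N\Big]d\theta-\frac12\mathrm{Cov}_{\omega_\gamma}(\theta\tanh\theta,\,N).$$

Here $\partial_\theta\eta=-2a\eta(1-\eta)$. In particular $N$ is non-increasing in $\theta$, and the covariance is at most zero. With (19),

$$s\frac{dG}{ds}\ge E\int_0^\infty\omega_\gamma(\theta)\,\eta(1-\eta)\Big[\frac{\xi}{2\mu}+a(k-\theta)\Big]d\theta. \tag{20}$$

The inner integral no longer involves the code. Appendix A shows that it is positive for all $\xi>0$ and $\gamma>0$, which proves the claim. Without fading $T_i=G(s,s)$, and (a) follows.

*3. Fading.*

Let $\bar G$ be the average of $G$ over the gains $h_j$ with $j\ne i$. By (5),

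$$T_i(s)=\frac{E[h^2M(sh^2)\,\bar G(sh^2,s)]}{E[h^2M(sh^2)]}. \tag{21}$$

Let $s<s'$. By step 2, replacing $\bar G(sh^2,s)$ with $\bar G(s'h^2,s')$ does not decrease (21). The latter function is non-increasing in $h$, because $N$ is non-increasing in $\theta$ and the densities $\omega_\gamma$ have an increasing likelihood ratio.

It remains to replace the weight $M(sh^2)$ with $M(s'h^2)$. From $M(\gamma)=e^{-\gamma/2}E[1/\cosh(\sqrt\gamma\,z)]$ we get

$$-\frac{\gamma M'(\gamma)}{M(\gamma)}=\frac\gamma2+\frac12\int_0^\infty\omega_\gamma(\theta)\,\theta\tanh\theta\,d\theta,$$

which increases with $\gamma$. Thus $M(s'h^2)/M(sh^2)$ is also non-increasing in $h$. Two non-increasing functions of $h$ have non-negative covariance, so the second replacement does not decrease (21) either. Hence $T_i(s)\le T_i(s')$, and (a) is proved.

*4. Realization of a given chart.*

Linear codes achieve the capacity of all these channels [14]. For $0<r<\bar C$, take linear codes with $R_n\to r$ and $F_n(r)\to r$. Each $F_n$ is concave and non-decreasing, with $0\le F_n(C)\le\min(C,R_n)$. Hence $F_n(C)\to\min(C,r)$. The zero code and the full space cover $r=0$ and $r=\bar C$.

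A direct sum of codes averages their functions $F$ in proportion to their lengths. Every function of the form (7) is therefore a limit of functions $F_n$ of linear codes. Derivatives of convergent concave functions converge wherever the limit is differentiable, which gives (b). ∎

Remarks: If a linear code has $F(C_0)\ge C_0-\delta$, then $\int_0^{C_0}T\le\delta$, and so $T(C)\le\delta/(C_0-C)$ for $C<C_0$. This is a finite length form of the vanishing of extrinsic information found in [1]. By (b) it is tight whenever $\delta\le C_0-C$.

For the BSC, (a) can be stated without reference to codes. If $\mathbf z$ has independent Bernoulli($p$) entries, $p\le\frac12$, and $D$ is any binary matrix, then $H(D\mathbf z)$ is a concave function of the binary entropy of $p$.

## IV Linear codes over broadcast channels

Let $K$ receivers have channels from one of the two families, with capacities $C_1\le\dots\le C_K$. Receiver $j$ observes $\mathbf y^{(j)}$ and wants a message $\mathbf w_j$, uniform on $\mathbb F_q^{k_j}$, of rate $R_j=\frac{k_j}n\log q$. The messages are independent, and $q=2$ in the Gaussian case. A linear encoder sends $\mathbf x=\mathbf x_0+\sum_j\mathbf w_jG_j$, with an arbitrary fixed word $\mathbf x_0$ and arbitrary matrices $G_j$.

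***Proposition 2***: *For every linear encoder, and all decoders with error probabilities $\varepsilon_j$,*

$$\sum_{j=1}^K\frac{(1-\varepsilon_j)R_j-\frac1n\log2}{C_j}\le1. \tag{22}$$

*The rate region of linear encoders is therefore exactly the time division region $\sum_jR_j/C_j\le1$.*

Proof: Let $F_j$ belong to the linear code spanned by the rows of $G_j,\dots,G_K$, and let $F_{K+1}=0$. Given $\mathbf w_1,\dots,\mathbf w_{j-1}$, the transmitted word is uniform on a coset of this code, and a coset has the same mutual information as the code. Fano's inequality and the independence of the messages give

$$(1-\varepsilon_j)R_j-\tfrac1n\log2\le\tfrac1nI(\mathbf w_j;\mathbf y^{(j)}\mid\mathbf w_1,\dots,\mathbf w_{j-1})=F_j(C_j)-F_{j+1}(C_j).$$

Divide by $C_j$ and sum. The right side becomes

$$\frac{F_1(C_1)}{C_1}+\sum_{j=2}^K\left[\frac{F_j(C_j)}{C_j}-\frac{F_j(C_{j-1})}{C_{j-1}}\right].$$

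The first term is at most one. By (7), $F_j(C)/C$ is non-increasing, so every bracket is at most zero. This proves (22). Direct sums of good linear codes achieve the region. ∎

Remarks: For two BSCs with different capacities, the capacity region is strictly larger than the time division region [6]. Any scheme which gains over time division must therefore contain a nonlinear encoding step, such as the choice of a low weight coset representative.

Similarly, suppose that the channel is drawn once per block from a finite set of family members, unknown to the transmitter. The expected decoded rate of a layered scheme is linear in the layer rates, so it is maximized at a vertex of the region. Linear layering thus gains nothing over a single layer with outage.

## V Codes for iterative receivers

To see what linearity costs, we first describe the charts of all binary codes. Call $\mu(C)=\kappa_C^{-1}(T(C))$ the *equivalent bias* of a code. By (6), it is the mean of the independent bits whose chart has the same value at $C$.

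***Proposition 3***: *Over the BI-AWGN channel and over the BSC, the equivalent bias of every binary code is non-decreasing in $C$. Conversely, every non-decreasing function from $(0,\bar C)$ to $[0,1]$ is the limit, at its continuity points, of the equivalent biases of a sequence of binary codes.*

The first statement is proved in Appendix C. It is a binary input counterpart of the single crossing property of [15]. The second is proved in Appendix D by superposition coding, following the Gaussian input constructions of [16], [17].

In the transfer chart model, the front end of an iterative receiver converts the decoder's estimates into a better channel for the next iteration. To advance beyond the channel $C$, it needs the chart to reach some level $\tau(C)$. We take $\tau:(0,\bar C)\to[0,1]$ to be continuous, and say that a sequence of codes *fits* the receiver if $\liminf T_n(C)\ge\tau(C)$ for all $C$. The area property bounds its rate by $\int(1-\tau)\,dC$. The exact values are as follows.

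***Proposition 4***: *Over the channels of Proposition 1, the largest limiting rate of linear codes which fit the receiver is*

$$R_{\rm lin}=\int_0^{\bar C}\Big[1-\sup_{C'\le C}\tau(C')\Big]dC. \tag{23}$$

*Over the BI-AWGN channel and the BSC, the largest limiting rate of binary codes which fit it is*

$$R_{\rm bin}=\int_0^{\bar C}\Big[1-\kappa_C\Big(\sup_{C'\le C}\kappa_{C'}^{-1}(\tau(C'))\Big)\Big]dC. \tag{24}$$

*In particular, linear codes attain the area bound if and only if $\tau$ is non-decreasing.*

Proof: For linear codes which fit, Proposition 1(a) gives $\liminf T_n(C)\ge\tau(C')$ for all $C'\le C$. Then (4) and Fatou's lemma bound the rate by (23). The running supremum of $\tau$ is continuous and non-decreasing, so by Proposition 1(b) it is a pointwise limit of charts. These codes fit the receiver and, by (4), attain (23). The same argument applied to the equivalent bias, with Proposition 3, gives (24). ∎

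Remarks: The approximate message passing receiver of [17], with load $\alpha$ and noise variance $N_0$, requires the MMSE of the decoder to be at most $v(s)=(1/s-N_0)_+/\alpha$. Thus $\tau=(1-v/M)_+$. The existence of a code which matches this curve is conjectured in [17] for non-Gaussian signaling. For binary signaling, Proposition 4 gives a necessary and sufficient condition, both with and without linearity.

For example, a matched linear code exists for every $N_0$ if $\alpha s^2|M'(s)|\le1$ for all $s$. Indeed, wherever $0<v<M$ we then have $v'M-vM'\le|M'|(v-M)\le0$, so $\tau$ is non-decreasing. These statements concern the chart model. Whether a particular receiver follows that model is a separate question.

## VI Conclusions

Over the Gaussian and the symmetric channels, the step charts of good codes generate the charts of all linear codes. As far as mutual information at different noise levels is concerned, no linear construction can improve on dividing the block among good codes of different rates. This determines both the linear rate region of the broadcast channel and the best linear code for a given receiver chart. Binary codes without the linear constraint obey a weaker law, the monotonicity of the equivalent bias, and can realize every chart which that law allows.

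## Appendix A

Positivity of the integral in (20):

Fix $\xi>0$ and put $A(\theta)=\frac{\xi}{2\mu}+a(k-\theta)$. The function $A/a$ decreases from $+\infty$ to $-\infty$, so $A$ changes sign once, at some $\theta_0$, from positive to negative. Therefore $e^{-\theta^2/2\gamma}A(\theta)\ge e^{-\theta_0^2/2\gamma}A(\theta)$ for all $\theta$, and the Gaussian factor of $\omega_\gamma$ may be dropped.

By (15), the remaining weight $\eta(1-\eta)/\cosh\theta$ is proportional to $\cosh\theta/(\cosh^2\xi+\sinh^2\theta)^2$. After normalization, the variable $u=\sinh\theta/\cosh\xi$ has the density $\frac4\pi(1+u^2)^{-2}$ on $(0,\infty)$, whose mean is $2/\pi$. In this appendix E refers to this density. We must show that $EA>0$.

Put $t=k-\log\cosh\xi$. The series $\xi/\mu=\sum_{j\ge0}\mu^{2j}/(2j+1)$ and $\log\cosh\xi=\sum_{j\ge1}\mu^{2j}/(2j)$ give

$$t=\frac14-\sum_{j\ge1}\frac{2j^2-1}{2j(4j^2-1)}\mu^{2j},\qquad \frac{\xi}{2\mu}+t=\frac34-\sum_{j\ge1}\frac{j-1}{2j(4j^2-1)}\mu^{2j}.$$

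Thus $t\le\frac14$. The second expression decreases with $\xi$. It equals $\frac{\xi(3+\mu^2)}{4\mu}-\log\cosh\xi$, which tends to $\log2$, so it is at least $\log2$.

We have $\theta=\sinh^{-1}(u\cosh\xi)\le u+\log\cosh\xi$, and hence $a(\theta-k)\le(u-t)_+$. The density of $u$ is at most $4/\pi$, so

$$E(u-t)_+=\frac2\pi-t+E(t-u)_+\le\frac2\pi-t+\frac2\pi t_+^2\le\frac{17}{8\pi}-t.$$

Consequently

$$EA\ge\frac{\xi}{2\mu}+t-\frac{17}{8\pi}\ge\log2-\frac{17}{8\pi}>0.693-0.677>0.$$

## Appendix B

A degraded family over which a linear code has a falling chart:

Send the repetition code of length two through a BSC of parameter $\rho$, followed by erasures of probability $\varepsilon$. With $\phi(\rho)=\int_0^\rho\tanh^{-1}t\,dt$, we have

$$C=(1-\varepsilon)\phi(\rho),\qquad F=C-\tfrac12I(y_1;y_2)=C-\tfrac12(1-\varepsilon)^2\phi(\rho^2).$$

First lower $\varepsilon$ from 1 to 0 with $\rho=0.98$, and then raise $\rho$ to 1. This family is ordered by degradation and covers all capacities. Just before the junction of its two parts, $T=\phi(\rho^2)/\phi(\rho)\approx0.935$. Just after it, $T=\rho\tanh^{-1}(\rho^2)/\tanh^{-1}\rho\approx0.832$. Rounding the corner of the path $(\varepsilon,\rho)$ in a small neighborhood makes the family smooth and leaves $T$ unchanged elsewhere, so the chart is still not monotone.

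## Appendix C

Monotonicity of the equivalent bias:

*1. The BSC.* Here $J=\phi(\rho)-\phi(\rho\mu)$, with $\phi$ as in Appendix B. Hence $\kappa_C(\mu)=\psi(\rho\mu)/\psi(\rho)$, where $\psi(t)=t\tanh^{-1}t$. The function $\psi$ is even and convex, and it is strictly increasing on $[0,1)$.

Let $\rho_1<\rho_2$. Since $\psi'$ is a power series with non-negative coefficients, $\log\psi'(e^u)$ is convex in $u$. Thus $\psi'(\rho_2\mu)/\psi'(\rho_1\mu)$ is non-decreasing in $\mu$, which means that $\psi(\rho_2\mu)$ is a convex function of $\psi(\rho_1\mu)$.

Let $\mu_1,\mu_2$ be the equivalent biases and $m_i^{(1)},m_i^{(2)}$ the extrinsic means over the two channels. Then

$$\psi(\rho_2\mu_2)=\frac1n\sum_iE\,\psi(\rho_2m_i^{(2)})\ge\frac1n\sum_iE\,\psi(\rho_2m_i^{(1)})\ge\psi(\rho_2\mu_1).$$

The first inequality holds because, under physical degradation, $m_i^{(1)}$ is a conditional expectation of $m_i^{(2)}$. The second is Jensen's inequality for the convex relation just found. Hence $\mu_2\ge\mu_1$.

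*2. The BI-AWGN channel.* For one bit of mean $\tanh\xi$, $\xi\ge0$, put $V_p(s,\xi)=E[\mathrm{Var}(x\mid y)^p]$. Then $\kappa_C(\tanh\xi)=1-V_1(s,\xi)/M(s)$. The posterior variance is $\cosh^{-2}t$, where $t=|\xi+y|$ has the density

$$K(\xi,t)=\sqrt{\frac2{\pi s}}\;e^{-s/2-(t^2+\xi^2)/2s}\,\frac{\cosh t}{\cosh\xi}\,\cosh\frac{\xi t}s.$$

Thus $\partial_\xi V_1$ is the covariance of $\cosh^{-2}t$ and $\frac ts\tanh\frac{\xi t}s$, which is negative for $\xi>0$. Also $V_1,V_2\to0$ as $\xi\to\infty$.

We claim that $V_2$ is a convex function of $V_1$ for fixed $s$. The kernel $\cosh(\xi t/s)$ is totally positive, that is, its minors at increasing non-negative arguments are non-negative [18]. This follows from its power series and the Cauchy–Binet formula. The same therefore holds for $K$. For $\xi_1<\xi_2<\xi_3$ and $p=0,1,2$, the integral form of that formula gives

$$\det[V_p(s,\xi_l)]=\int_{t_1<t_2<t_3}\det[K(\xi_l,t_r)]\,\det[\cosh^{-2p}t_r]\;dt_1dt_2dt_3\le0,$$

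since the last factor is the Vandermonde determinant of three decreasing numbers. The values $V_1(s,\xi_l)$ are also decreasing. Hence the second divided difference of $V_2$ with respect to $V_1$ is non-negative, as claimed.

Now take a code with at least two words, since a single word has equivalent bias one. Write its equivalent bias as $\tanh\xi(s)$, so that its MMSE per bit is $V_1(s,\xi(s))$. The computation of (17) did not use linearity. Applied to all the coordinates, it gives

$$\frac d{ds}V_1(s,\xi(s))=-\frac1n\sum_{i,j}E[\mathrm{Cov}(x_i,x_j\mid\mathbf y)^2]\le-\frac1n\sum_iE\,V_2(s,\tanh^{-1}|m_i|)\le-V_2(s,\xi(s)).$$

Here we kept the diagonal terms and then used the convexity. For a single bit the same computation gives $\partial_sV_1=-V_2$. Hence $\xi'(s)\,\partial_\xi V_1\le0$, and so $\xi'(s)\ge0$, wherever $\xi(s)>0$. Since $\xi(s)$ is continuous and non-negative, it is non-decreasing.

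## Appendix D

Construction of codes with a given equivalent bias:

*1. Step functions.* Let $0=C_0<C_1<\dots<C_K<C_{K+1}=\bar C$ and $0=\mu_0<\mu_1<\dots<\mu_K=1$. Let the target bias be $\mu_j$ on $[C_j,C_{j+1})$.

Take a cascade of BSCs $u_1,\dots,u_K=x$ with uniform bits and $E[u_jx]=\mu_j$, and let $u_0$ be constant. Put $J_j(C)=J(C,\mu_j)=I(x;y\mid u_j)$ and

$$r_j=J_{j-1}(C_j)-J_j(C_j),\qquad B_j(C)=r_1+\dots+r_j+J_j(C).$$

The difference $B_{j-1}-B_j$ vanishes at $C_j$ and has derivative $\kappa_C(\mu_j)-\kappa_C(\mu_{j-1})>0$. Therefore $B=\min_jB_j$ equals $B_j$ on $[C_j,C_{j+1}]$, and $1-B'$ is the required chart. We construct codes with $F_n\to B$.

Draw a tree of depth $K$ in which every node of level $j-1$ has $\lceil e^{nr_j}\rceil$ children. Each child carries a word $\mathbf u_j$, generated independently and memorylessly from its parent's word according to $P(u_j\mid u_{j-1})$. Let $L_j$ be the number of nodes of level $j$. Transmit the word of a uniformly chosen leaf.

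Conditioning on the node of level $j$, and using the concavity of mutual information in the input law, gives

$$F_n(C)\le\tfrac1n\log L_j+\hat I(x;y\mid u_j).$$

Here $\hat I$ is computed from the law of $(u_j,x)$ at a uniformly chosen leaf and position. This law converges in probability to the design law. Hence $(F_n(C)-B(C))_+\to0$ in probability.

For a lower bound, fix the transmitted path and $\mathbf y$. The leaves which share exactly its first $j$ branches contribute at most $p(\mathbf y\mid\mathbf u_j)/L_j$, in expectation, to the output density. By Jensen's inequality,

$$E\,F_n(C)\ge\frac1nE\min_{0\le j\le K}\left[\log L_j+\log\frac{p(\mathbf y\mid\mathbf x)}{p(\mathbf y\mid\mathbf u_j)}\right]-\frac{\log(K+1)}n.$$

The right side tends to $B(C)$ by the law of large numbers in $L^1$. As $F_n$ is bounded, $F_n(C)\to B(C)$ in probability. The convergence is uniform in $C$, because $0\le F_n'\le1$.

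Given the path of a leaf, the expected number of other leaves with the same word is at most $\sum_{j<K}(L_K/L_j)P(\mathbf x\mid\mathbf u_j)$. The exponential growth rate of the $j$-th term converges in probability to $B_K(\bar C)-B_j(\bar C)<0$. So only a vanishing fraction of the leaves carry repeated words, and deleting them changes $I(\mathbf x;\mathbf y)$ by $o(n)$. Suitable realizations of the tree now give codes with $F_n\to B$ uniformly.

*2. General targets.* Any non-decreasing target $\mu$ is an almost everywhere limit of such step functions. Dominated convergence and a diagonal choice give codes with

$$F_n(C)\to\int_0^C[1-\kappa_{C'}(\mu(C'))]\,dC'.$$

Their equivalent biases are non-decreasing, by Appendix C. By Helly's selection theorem, every subsequence of them has a further subsequence which converges pointwise. By dominated convergence and the last display, its limit equals $\mu$ almost everywhere, and hence at every continuity point of $\mu$. This proves the second part of Proposition 3.
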